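\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Surface-links with Prescribed Non-orientable Genera and Triple Point Number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kamada and Oshiro realized $2\min\{n_1,n_2\}$ as the triple point number of a surface-link whose two components have non-orientable genera $n_1$ and $n_2$ of the same parity. We show that the triple point number can be chosen independently of the genera, and that it can be odd. If $n_1+n_2\geq 5$, then every non-negative even integer occurs. If $n_1+n_2\geq 8$, then every non-negative integer other than $1,3,5,7$ occurs. The same conclusions hold for non-orientable surface-knots of genus at least $4$ and at least $8$, respectively.
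\end{abstract}

\section{Introduction}

The triple point number $t(F)$ of a surface-link $F$ in $\R^4$ is the least number of triple points in a diagram of $F$. Satoh proved that it is never $1$ \cite{Satoh00}, and that it is neither $2$ nor $3$ for a $2$-knot \cite{Satoh05}. The values $4$, $6$ and $8$ are attained by twist-spun knots \cite{Inoue, Satoh16, SS04, SS05}, and Nakamura \cite{Nakamura} obtained multiples of four from links of three or more tori. Cazet \cite{Cazet} pointed out that all the values which had been computed were even, and we know of no odd value in the literature.

Every positive even number was first realized by Satoh \cite{Satoh01}, with links of two non-orientable surfaces. Kamada and Oshiro \cite{KO} reproved and extended his result by symmetric quandle cocycles. They showed that, for positive integers $n_1\equiv n_2 \pmod 2$, there is a surface-link $F_1\cup F_2$ such that $F_i$ has non-orientable genus $n_i$ (that is, $F_i$ is homeomorphic to a connected sum of $n_i$ projective planes) and $t(F_1\cup F_2)=2\min\{n_1,n_2\}$. Further families are due to Oshiro \cite{Oshiro} and Cazet \cite{Cazet}. In these constructions the triple point number is raised by raising the genus.

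In this paper the genera and the triple point number are prescribed separately. For every pair $n_1\geq n_2\geq 1$ other than $(1,1)$, $(2,1)$ and $(3,1)$, we realize every non-negative even integer. For every pair with $n_1+n_2\geq 8$, we realize every non-negative integer other than $1$, $3$, $5$ and $7$ (Theorem~\ref{thm:links}). The parity hypothesis of Kamada and Oshiro is removed for all pairs. We also obtain the corresponding result for connected surfaces (Theorem~\ref{thm:knots}). Thus the set of triple point numbers of surface-links is determined apart from $3$, $5$ and $7$. We do not decide these three values, nor do we determine which values occur in the remaining small genera.

The usual cocycle estimate \cite{KO, Oshiro} uses one cocycle which is small on every possible triple point. We use a large family of cocycles which all take the same value on our surface-link, and such that on any given triple point all but a few of them are small. This leaves enough room to work with a connected quandle, and connectedness gives control of the genus. The estimate is sharp for the even examples. For the odd examples it falls short by one, and we gain the last triple point by studying the case of equality.

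Several ingredients come from earlier work. Quandles of cosets are due to Joyce \cite{Joyce} and Matveev \cite{Matveev}. Our $3$-cocycles are products, in the spirit of \cite{Clauwens}, of $2$-cocycles of the kind associated with characters of a stabilizer \cite{Eisermann}. Colored diagrams in $3$-manifolds are used in \cite{COS, FRS}, and a Hopf link travelling through spheres appears in \cite{CJKLS, CKSS}.

In \S\ref{sec:cocycles} we recall the cocycle invariants and construct cocycles of coset keis. The kei which we need is built in \S\ref{sec:kei}. In \S\ref{sec:surgery} we turn diagrams in $S^2\times S^1$ into surface-links, and in \S\ref{sec:bounds} we estimate their triple point numbers. The examples and the main theorems are in \S\ref{sec:examples}.

\section{Cocycle invariants of keis}\label{sec:cocycles}

All vector spaces are over $\F=\mathbb{Z}/2\mathbb{Z}$, so no signs appear. For surface diagrams we refer to \cite{CS}.

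A \emph{kei} is a set $X$ with an operation satisfying $z^z=z$, $(z_1^{z_2})^{z_2}=z_1$ and $(z_1^{z_2})^{z_3}=(z_1^{z_3})^{(z_2^{z_3})}$. With the identity map as its good involution, it is a symmetric quandle in the sense of \cite{KO}, and its associated group is
\[
G(X)=\langle\, z\in X \mid z^2=1,\ z_1z_2=z_2\,(z_1^{z_2})\,\rangle .
\]
An \emph{$X$-coloring} of a diagram labels its arcs or sheets by elements of $X$, so that a label $z_1$ changes to $z_1^{z_2}$ on passing under a label $z_2$. Let $Y$ be a non-empty right $G(X)$-set. Since $\R^3$ is simply connected, the regions of an $X$-colored surface diagram in $\R^3$ can be labeled by elements of $Y$, so that a label $g$ changes to $g\cdot z$ across a sheet labeled $z$. We call the result a \emph{colored diagram}.

For a tuple $(g,z_1,\dots,z_n)\in Y\times X^n$, let $d_i$ delete the entry $z_i$, and put
\[
T_i(g,z_1,\dots,z_n)=(g\cdot z_i,\ z_1^{z_i},\dots,z_{i-1}^{z_i},\ z_i,\dots,z_n).
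\]
An \emph{$n$-cochain} is a map from $Y\times X^n$ to a vector space which is invariant under every $T_i$ and vanishes whenever $z_i=z_{i+1}$ for some $i$. The coboundary of a cochain $\eta$ is $\delta\eta=\sum_i(\eta\circ d_i+\eta\circ d_i\circ T_i)$, and $\eta$ is a \emph{cocycle} if $\delta\eta=0$.

At each triple point of a colored diagram $D$, fix one of the eight adjacent regions. Its label $g$, and the labels $z_1,z_2,z_3$ of the bottom, middle and top sheets facing it, form a tuple. For a $3$-cochain $\theta$, let $\theta(D)$ be the sum of $\theta(g,z_1,z_2,z_3)$ over all triple points. Kamada and Oshiro proved that the sum of these tuples is a cycle whose homology class is preserved by Roseman moves. We use their theorem in the following form; neither $X$ nor $Y$ has to be finite.

\begin{theorem}[{\cite[\S 8]{KO}}]\label{thm:KO}
Let $D$ be a colored diagram of a surface-link $F$.

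{\rm (1)} $(\delta\eta)(D)=0$ for every $2$-cochain $\eta$.

{\rm (2)} Any diagram $D'$ of $F$ can be colored so that $\theta(D')=\theta(D)$ for all $3$-cocycles $\theta$.
\end{theorem}

Let $W$ be a group, $P$ a subgroup, and $\mu$ a central element of $P$ with $\mu^2=1$. For a coset $z=Ph$, put $\hat z=h^{-1}\mu h$. Then $X=P\backslash W$ is a kei under $z_1^{z_2}=z_1\hat z_2$. The map $z\mapsto\hat z$ extends to a homomorphism $\pi:G(X)\to W$, and we take $Y=W$ with $g\cdot z=g\hat z$.

\begin{lemma}\label{lem:cocycle}
Let $f:W\to V$ be a map to a vector space such that $f(\mu)=0$ and $f(kh)=f(k)+f(h)$ for $k\in P$, $h\in W$. For $z_2=Ph$, put
\[
\alpha(g,z_1,z_2)=f(hg^{-1})+f(h\hat z_1g^{-1}),\qquad
\beta(z_2,z_3)=f(h)+f(h\hat z_3).
\]
Then $\theta(g,z_1,z_2,z_3)=\alpha(g,z_1,z_2)\otimes\beta(z_2,z_3)$ is a $3$-cocycle with values in $V\otimes V$.
\end{lemma}

\begin{proof}
Neither $\alpha$ nor $\beta$ depends on the choice of $h$. Since $h\hat z_2=\mu h$, we have $\alpha=0$ if $z_1=z_2$, and $\beta=0$ if $z_2=z_3$. The definitions give
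\begin{equation}\label{eq:alpha}
\alpha(g\hat z,z_1^z,z_2^z)=\alpha(g,z_1,z_2)\qquad(z\in X),
\end{equation}
as well as $\alpha(g\hat z_1,z_1,z_2)=\alpha(g,z_1,z_2)$ and $\beta(z_2^{z_3},z_3)=\beta(z_2,z_3)$. Hence $\theta$ is a cochain.

In $\delta\theta(g,z_1,\dots,z_4)$, the terms with $i=1,2$ add up to
\[
\bigl(\alpha(g,z_2,z_3)+\alpha(g\hat z_1,z_2,z_3)+\alpha(g,z_1,z_3)+\alpha(g\hat z_2,z_1^{z_2},z_3)\bigr)\otimes\beta(z_3,z_4).
\]
By \eqref{eq:alpha}, the terms with $i=3,4$ add up to
\[
\alpha(g,z_1,z_2)\otimes\bigl(\beta(z_2,z_4)+\beta(z_2^{z_3},z_4)+\beta(z_2,z_3)+\beta(z_2^{z_4},z_3^{z_4})\bigr).
\]
In each bracket the eight values of $f$ cancel in pairs, because $\pi$ respects the relations of $G(X)$.
\end{proof}

\section{A kei of monomial matrices}\label{sec:kei}

Throughout this section we fix finite sets $I\subset R\subset S$ such that $|R|$ is even, and $|I|\geq2$ unless $R$ is empty. We also fix a positive even integer $N$.

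Let $A$ be the vector space generated by $S$ with the single relation $\sum_{s\in R}s=0$. Put $V_s=A/\F s$ and $V=\bigoplus_{s\in S}V_s$. For $s',s,s''\in S$, we call
\[
\langle s',s,s''\rangle=s'\otimes s''\ \in V_s\otimes V_s\subset V\otimes V
\]
an \emph{elementary tensor}. The \emph{length} $\|\omega\|$ of an element $\omega=\sum_s\omega_s$ of $\bigoplus_sV_s\otimes V_s$ is the least number of elementary tensors with sum $\omega$. A shortest expression of $\omega$ consists of shortest expressions of the $\omega_s$, and its terms are non-zero and distinct.

Let $\Pi$ be the free group on generators $\sigma_s$ $(s\in S)$, with identity $e$. Let $B$ be the vector space with generators $[p]$ $(p\in\Pi)$ and relations
\[
\sum_{s\in R}[p\sigma_s]=0\qquad(p\in\Pi).
\]
For each $s\in R$ choose $s^*\in I\setminus\{s\}$. Define $r:\Pi\to S\cup\{0\}$ by $r(p)=s$ if the reduced word of $p$ has the form
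\begin{equation}\label{eq:word}
\sigma_s\,(\sigma_{s_1}^{-1}\sigma_{s_1^*})\cdots(\sigma_{s_l}^{-1}\sigma_{s_l^*})\qquad(l\geq0,\ s_1,\dots,s_l\in R),
\end{equation}
and by $r(p)=0$ otherwise.

The map $r$ induces a linear map $B\to A$. Indeed, for $p=e$ the sum $\sum_{s\in R}r(p\sigma_s)$ is the relation of $A$. If the reduced word of $p$ is $q\sigma_{s_0}^{-1}$ with $s_0\in R$, then the terms for $s=s_0$ and $s=s_0^*$ both equal $r(q)$, and the others vanish. For every other $p$, all terms vanish. We can therefore define a linear map
\[
\phi:B\to V,\qquad \phi[p]=\bigl(r(\sigma_sp)\bmod s\bigr)_{s\in S}.
\]
Note that $\phi[e]=0$. For $p_1,p_2,p_3\in\Pi$, put
\[
\Theta(p_1,p_2,p_3)=\phi[p_2^{-1}p_1]\otimes\phi[p_2^{-1}p_3].
\]
This is unchanged if the $p_i$ are multiplied on the left by a common element.

\begin{lemma}\label{lem:Theta}
{\rm (1)} Every value of $\Theta$ is zero or an elementary tensor.

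{\rm (2)} The component of $\Theta(p_1,\sigma_s,p_3)$ in $V_s\otimes V_s$ is $r(p_1)\otimes r(p_3)$. Moreover $\Theta(\sigma_{s'},\sigma_s,\sigma_{s''})=\langle s',s,s''\rangle$.

{\rm (3)} If $r(p_1),r(p_2),r(p_3)$ are distinct elements of $S$, then $\Theta(p_1,p_2,p_3)$ either equals $\langle r(p_1),r(p_2),r(p_3)\rangle$ or lies in $V_s\otimes V_s$ for some $s\in I$.
\end{lemma}

\begin{proof}
If the reduced word of $p$ does not begin with $\sigma_s^{-1}$, then $r(\sigma_sp)\in\{s,0\}$, so the component of $\phi[p]$ in $V_s$ vanishes. Together with the definition of $\phi$, this gives (1) and (2). In (3), the words $p_i$ have distinct first letters, so there is no cancellation in $p_2^{-1}p_1$ or $p_2^{-1}p_3$. Hence $\Theta(p_1,p_2,p_3)\in V_s\otimes V_s$, where $\sigma_s$ is the last letter of $p_2$. By \eqref{eq:word}, either $s\in I$ or $p_2=\sigma_s$. In the latter case we apply (2).
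\end{proof}

Let $\Gamma=B\rtimes\Pi$, where $p[q]p^{-1}=[pq]$. This group is generated by $[e]$ and the $\sigma_s$. Let $W$ be the group of monomial matrices over $\Gamma$, with rows and columns indexed by $-2,-1,0,1,\dots,N$. Thus a matrix in $W$ has exactly one entry from $\Gamma$ in each row and each column. Let $P$ consist of the matrices
\[
J\oplus\operatorname{diag}(\gamma,\xi_1,\dots,\xi_N),\qquad
J\in\left\{\begin{pmatrix}1&0\\0&1\end{pmatrix},\begin{pmatrix}0&1\\1&0\end{pmatrix}\right\},\quad \gamma\in\Gamma,\quad \xi_n\in B,
\]
and put
\[
\mu=\begin{pmatrix}0&1\\1&0\end{pmatrix}\oplus\operatorname{diag}(1,[e],\dots,[e]).
\]
Then $\mu$ is a central involution of $P$. From now on, $X$ is the kei $P\backslash W$. The permutation underlying $\hat z$ is a transposition, which we call the transposition of $z$. For $s\in S$, put
\[
\bar s=P\operatorname{diag}(1,1,1,\sigma_s^{-1},\dots,\sigma_s^{-1})\in X .
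\]

\begin{proposition}\label{prop:kei}
{\rm (1)} $\bar s_1^{\,\bar s_2}=\bar s_1$ for all $s_1,s_2\in S$.

{\rm (2)} There is a finite set $X_0\subset X$ such that the group generated by $\{\hat z\mid z\in X_0\}$ acts transitively on $X$.

{\rm (3)} $\prod_{s\in R}\bar s=1$ in $G(X)$.
\end{proposition}

\begin{proof}
(1) The matrices defining the $\bar s$ normalize $P$. Hence $\pi(\bar s_2)$ lies in $P$, which is the stabilizer of $\bar s_1$.

(2) For $i\neq0$ and $\gamma\in\Gamma$, let $E_i(\gamma)$ be the diagonal matrix with $\gamma$ in position $i$, $\gamma^{-1}$ in position $0$, and $1$ elsewhere. Choose a permutation matrix $h$ such that $z=Ph$ has transposition $(i\ 0)$. If $d$ is diagonal with $\gamma$ in position $i$ and $1$ elsewhere, then $E_i(\gamma)=(d\hat zd^{-1})\hat z$. Thus $E_i(\gamma)$ is the image under $\pi$ of a product of two elements of $X$ with transposition $(i\ 0)$.

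Let $X_0$ consist of these elements, for all $i\ne0$ and all $\gamma$ in a finite generating set of $\Gamma$. Multiplying on the right by the group which they generate, we can make any matrix of $W$ diagonal, and then make all its diagonal entries outside position $0$ equal to $1$. The resulting matrix lies in $P$.

(3) For $k\in G(X)$ and $z\in X$, the conjugate $k^{-1}zk$ is the generator $z\pi(k)\in X$. In particular, $\ker\pi$ is central. Let $o$ denote the coset $P\in X$. For $1\leq n\leq N$ and $s\in S$, choose a product $k_{n,s}$ of two generators with transposition $(n\ 0)$ such that $\pi(k_{n,s})=E_n(\sigma_s^{-1})$, and put
\[
c_{n,s}=o\,k_{n,s}^{-1}\,o\,k_{n,s}\in G(X).
\]
The matrix $\pi(c_{n,s})$ is diagonal, with $[e]+[\sigma_s]\in B$ in position $n$ and $1$ elsewhere. If the transposition of $z=Ph$ fixes $n$, then $h\pi(c_{n,s})h^{-1}\in P$, and so $c_{n,s}$ commutes with $z$. Hence $c_{n,s}$ commutes with $o$ and with $k_{n',s'}$ for $n'\neq n$. It also commutes with every $c_{n',s'}$, which is a product of two generators whose transposition exchanges $-2$ and $-1$. Since $oc_{n,s}$ is conjugate to $o$, we have $c_{n,s}^2=1$.

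Conjugating $o$ successively by $k_{1,s},\dots,k_{N,s}$, we obtain $\bar s=o\,c_{1,s}\cdots c_{N,s}$. As $|R|$ is even,
\[
\prod_{s\in R}\bar s=c_1\cdots c_N,\qquad\text{where } c_n=\prod_{s\in R}c_{n,s}.
\]
The relations of $B$ give $\pi(c_n)=1$. Thus $c_n$ is central, and $c_n^2=1$.

For $n\geq2$, let $z=Ph$, where $h$ is the permutation matrix exchanging $1$ with $-1$ and $n$ with $-2$. Then $\hat z$ commutes with $\mu$ and conjugates $E_1(\gamma)$ to $E_n(\gamma)$. Since $\ker\pi$ is central, the commutator of two elements of $G(X)$ depends only on their images under $\pi$. Therefore $z^{-1}c_{1,s}z=c_{n,s}$, and so $c_n=z^{-1}c_1z=c_1$. Finally $c_1^N=1$, because $N$ is even.
\end{proof}

For $1\leq n\leq N$ and $h\in W$, write the entry in row $n$ of $h$ as $\xi p$ with $\xi\in B$ and $p\in\Pi$, and put $f_n(h)=\phi(\xi)$. The map $f_n$ satisfies the hypotheses of Lemma~\ref{lem:cocycle}. We denote the resulting $3$-cocycle by $\theta_n$.

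\begin{definition}
Let $z=Ph$, and let $j$ be a column. Suppose that the entry in column $j$ of $h$ lies in a row $n\geq1$, and write it as $\xi p^{-1}$ with $\xi\in B$ and $p\in\Pi$. We call $(p,n)$ the \emph{$j$-label} of $z$.
\end{definition}

The $j$-label does not depend on $h$, and each $z$ has a $j$-label for all but three columns $j$. If $z$ has $j$-label $(p,n)$, then the $(j,j)$-entry of $\hat z$ is $[p]$. Consequently, if $z_1$ and $z_2$ have $j$-labels, then $z_1^{z_2}$ has the same $j$-label as $z_1$.

\begin{lemma}\label{lem:value}
If $z_i$ has $j$-label $(p_i,n_i)$ for $i=1,2,3$, then $\theta_{n_2}(g,z_1,z_2,z_3)=\Theta(p_1,p_2,p_3)$ for every $g\in W$. In particular, $\theta_n(g,\bar s_1,\bar s_2,\bar s_3)=\langle s_1,s_2,s_3\rangle$ for all $n$.
\end{lemma}

\begin{proof}
Let $z_2=Ph$, and let $\gamma=\xi p_2^{-1}$ be the $(n_2,j)$-entry of $h$. Since $\gamma[p_i]=[p_2^{-1}p_i]\gamma$, row $n_2$ of $h\hat z_i$ is row $n_2$ of $h$ multiplied on the left by $[p_2^{-1}p_i]$. The same holds after both matrices are multiplied on the right by $g^{-1}$. Hence $\alpha=\phi[p_2^{-1}p_1]$ and $\beta=\phi[p_2^{-1}p_3]$. The last assertion follows from Lemma~\ref{lem:Theta}~(2), since the $n$-label of $\bar s$ is $(\sigma_s,n)$.
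\end{proof}

\section{Surface-links from diagrams in $S^2\times S^1$}\label{sec:surgery}

Fix a point $*\in S^2$ and put $L=\{*\}\times S^1$. By a component of a surface diagram we mean a component of the underlying closed surface.

\begin{definition}\label{def:model}
A \emph{model} is a surface diagram $D$ in $S^2\times S^1$, in general position with respect to $L$, together with a set $I$ of its components, subject to the following conditions.
\begin{itemize}
\item Each component meets $L$ at most once, and the set $R$ of components meeting $L$ has an even number of elements.
\item $I\subset R$, and $|I|\geq\max\{2,|R|/2\}$ unless $R$ is empty.
\item Each element of $I$ is a sphere which contains the middle sheet of no triple point.
\end{itemize}
Let $S$ be the set of all components. A triple point has \emph{type} $(s_1,s_2,s_3)$ if its bottom, middle and top sheets belong to $s_1$, $s_2$ and $s_3$. We denote by $\omega(D)$ the sum of the tensors $\langle s_1,s_2,s_3\rangle$ over all triple points.
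\end{definition}

Given a model with $t$ triple points, we choose an even integer $N>36t^3$ and form the kei $X$ from $I\subset R\subset S$ and $N$. By Proposition~\ref{prop:kei}~(1), labeling every sheet of each component $s$ by $\bar s$ gives an $X$-coloring of $D$.

\begin{lemma}\label{lem:tangle}
Suppose that $z_1\cdots z_{2l}=1$ in $G(X)$. Label $2l$ points on the boundary of a disk by $z_1,\dots,z_{2l}$ in this order, and divide them into pairs in any way. Then the labels extend to an $X$-colored tangle diagram in the disk which consists of $l$ arcs joining the given pairs, and has no closed component.
\end{lemma}

\begin{proof}
We may assume $l>0$. The word can be reduced to the empty word by the moves $zz\leftrightarrow\emptyset$ and $zz'\leftrightarrow z'(z^{z'})$. Drawing these moves as maxima, minima and crossings, we obtain an $X$-colored tangle diagram with the required boundary. Add a small disjoint circle of each color in $X_0$.

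We can attach a band between any two arcs of this diagram and extend the coloring. Indeed, by Proposition~\ref{prop:kei}~(2), a sequence of elements of $X_0$ carries the color of the first arc to that of the second. Lead a thin band from the first arc to the second, passing successively under arcs with these colors and over everything else which it meets, including its own earlier parts. The two edges of the band have the same color. Since $X$ is a kei, a strand passing under both edges recovers its original color. We may also put a half twist in the band. All the colors in $X_0$ still occur afterwards, so the operation can be repeated.

By such bands we first join every closed component to a non-closed one. A band between two different non-closed components, with or without a half twist, reconnects their four endpoints in either of the other two ways. Repeating this, we reach the given pairing.
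\end{proof}

\begin{proposition}\label{prop:realize}
Let $D$ be a model. Take the components of $D$ which are not spheres, add any number of projective planes, divide these surfaces into one or more non-empty groups, and form the connected sum of each group. Let $\Sigma$ be the resulting closed surface. Then there is a surface-link $F$ homeomorphic to $\Sigma$ with a colored diagram $\widetilde D$ which has as many triple points as $D$ and satisfies
\[
\theta_n(\widetilde D)=\omega(D)\qquad(1\leq n\leq N).
\]
\end{proposition}

\begin{proof}
A thin tubular neighborhood of $L$ meets $D$ in meridian disks, one for each element of $R$. Divide $R$ into pairs, each containing an element of $I$. By Proposition~\ref{prop:kei}~(3), the product of the colors along $L$ is trivial in $G(X)$; the order is immaterial since these colors commute. Let $T\subset D^2$ be a tangle diagram given by Lemma~\ref{lem:tangle}.

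Remove the neighborhood of $L$, and glue in $S^1\times D^2$ so that a parallel of $L$ bounds a disk and the circles $S^1\times\partial T$ are the boundaries of the removed disks. The resulting manifold is $S^3$. Filling in $S^1\times T$, we obtain an $X$-colored diagram in $S^3$ with no new triple points. Each arc of $T$ gives an annulus which forms the connected sum of the two members of a pair. One of the two is a sphere, so the components which are not spheres keep their topological types. We remove a point from $S^3$ and work in $\R^3$.

Add a small disjoint sphere of each color in $X_0$, and the required number of standard cross-caps, each with a constant color. These have no triple points. Any two components can now be joined by a thin tube, chosen in the same way as the bands in Lemma~\ref{lem:tangle}. The tube meets the sheets in disjoint circles, so it creates no triple point. Where it is the lower sheet, its color changes as required. Where it is the upper sheet, only the small disk inside it changes color. By joining distinct components repeatedly, we form the required connected sums and absorb all the spheres.

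The colors near the triple points have not changed, and Lemma~\ref{lem:value} gives the value of $\theta_n$.
\end{proof}

\section{Lower bounds for triple point numbers}\label{sec:bounds}

Throughout this section, $D$ is a model with $t$ triple points, $\omega=\omega(D)$, and $F$ is a surface-link given by Proposition~\ref{prop:realize}. Let $D'$ be a diagram of $F$ with $k=t(F)\leq t$ triple points. By Theorem~\ref{thm:KO}~(2), we can color $D'$ so that $\theta_n(D')=\omega$ for all $n$.

Call a column $j$ \emph{good} if, for every triple point of $D'$, the three elements $z_1,z_2,z_3$ of its tuple have $j$-labels. At most $9k$ columns are not good. A \emph{view} is a pair $(\tau,j)$ of a triple point of $D'$ and a good column. If the three $j$-labels at $\tau$ are $(p_i,n_i)$, we call $n_2$ the \emph{index} of the view and $\Theta(p_1,p_2,p_3)$ its \emph{value}.

Different views of one triple point have different indices. Hence each triple point has a view of index $n$ for all but at most $9k$ integers $n\in\{1,\dots,N\}$. Call $n$ \emph{regular} if every triple point has a view of index $n$, and call a view regular if its index is regular. At most $9k^2$ indices, and at most $9k^3$ views, are not regular.

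\begin{proposition}\label{prop:bound}
We have $t(F)\geq\|\omega\|$. If equality holds, then for each regular $n$ the values of the views of index $n$ form a shortest expression of $\omega$.
\end{proposition}

\begin{proof}
Regular indices exist, since $N>9k^2$. For a regular $n$ there are exactly $k$ views of index $n$. By Lemma~\ref{lem:value}, their values add up to $\theta_n(D')=\omega$. By Lemma~\ref{lem:Theta}~(1), each value is zero or elementary.
\end{proof}

To exclude equality, we need a relation between different triple points.

\begin{lemma}\label{lem:parity}
Let $j$ be a good column and $\lambda:B\to\F$ a linear map. Let $\mathbf{p}=(p,n)$ and $\mathbf{p}'=(p',n')$ be distinct labels with $\lambda[p]=\lambda[p']=0$. Consider the triple points of $D'$ whose sequence of $j$-labels is obtained from $(\mathbf{p},\mathbf{p}')$ by inserting, in any of the three positions, some label $(q,n'')$ with $\lambda[q]=1$. The number of these triple points is even.
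\end{lemma}

\begin{proof}
For $g\in W$, write the entry in column $j$ as $q\xi$ with $q\in\Pi$ and $\xi\in B$, and put $\Lambda(g)=\lambda(\xi)$. If $z$ has $j$-label $(p_0,n_0)$, then
\begin{equation}\label{eq:Lambda}
\Lambda(g\hat z)=\Lambda(g)+\lambda[p_0].
\end{equation}
Put $\eta(g,z_1,z_2)=\Lambda(g)$ if $z_1$ and $z_2$ have $j$-labels $\mathbf{p}$ and $\mathbf{p}'$, respectively, and put $\eta(g,z_1,z_2)=0$ otherwise. The condition on the labels is invariant under $T_1$ and $T_2$, and it fails if $z_1=z_2$. By \eqref{eq:Lambda}, $\eta$ is therefore a $2$-cochain. Again by \eqref{eq:Lambda}, $\delta\eta$ equals $1$ at the triple points in the statement and $0$ at all other triple points. Now apply Theorem~\ref{thm:KO}~(1).
\end{proof}

\begin{proposition}\label{prop:strict}
Suppose that $|R|\geq4$, and let $x,y,w$ be distinct elements of $S$ with $y\notin R$. Suppose that every shortest expression of $\omega$ contains both $\langle x,w,y\rangle$ and $\langle y,w,x\rangle$, and contains at most one of
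\begin{equation}\label{eq:four}
\langle x,y,w\rangle,\quad\langle y,x,w\rangle,\quad\langle w,x,y\rangle,\quad\langle w,y,x\rangle .
\end{equation}
Then $t(F)\geq\|\omega\|+1$.
\end{proposition}

\begin{proof}
Assume that $k=\|\omega\|$. By Definition~\ref{def:model}, $\omega_s=0$ for $s\in I$. Proposition~\ref{prop:bound} then shows that no regular view has its value in $V_s\otimes V_s$ with $s\in I$.

Let $n$ be regular. Exactly one view $(\tau,j)$ of index $n$ has the value $\langle x,w,y\rangle$. Let $\mathbf{p}_i=(p_i,n_i)$ be its labels, so that $n_2=n$, and put $r'(p)=r(\sigma_wp_2^{-1}p)$. Since $|R|\geq4$, the elements of $S\setminus\{w\}$ are non-zero and distinct in $V_w$. Hence Lemma~\ref{lem:Theta}~(2) gives
\[
r'(p_1)=x,\qquad r'(p_2)=w,\qquad r'(p_3)=y .
\]
Since $y\notin R$, the coefficient of $y$ is a well-defined linear function on $A$. So there is a linear map $\lambda:B\to\F$ such that $\lambda[p]=1$ exactly when $r'(p)=y$.

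Apply Lemma~\ref{lem:parity} to $(\mathbf{p}_1,\mathbf{p}_2)$. It counts $\tau$, so it counts another triple point $\tau'$. The sequence of $j$-labels of $\tau'$ is
\[
(\mathbf{p}_1,\mathbf{p}_2,\mathbf{q}),\qquad(\mathbf{p}_1,\mathbf{q},\mathbf{p}_2)\qquad\text{or}\qquad(\mathbf{q},\mathbf{p}_1,\mathbf{p}_2),
\]
where $\mathbf{q}=(q,n')$ and $r'(q)=y$. By Lemma~\ref{lem:Theta}~(3) and the first paragraph, if the view $(\tau',j)$ is regular, then its value is $\langle x,w,y\rangle$, $\langle x,y,w\rangle$ or $\langle y,x,w\rangle$, respectively. The first case is impossible, since it would give a second view of index $n$ with value $\langle x,w,y\rangle$.

Thus the top label of $(\tau',j)$ is $(p_2,n)$. In particular, different regular indices $n$ lead to different views $(\tau',j)$. After discarding the views which are not regular, we have at least $N-9k^2-9k^3\geq N-18k^3$ regular views whose value is one of the first two tensors in \eqref{eq:four}.

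Now start from the view of index $n$ with value $\langle y,w,x\rangle$, and apply Lemma~\ref{lem:parity} to its middle and top labels. The same argument, with top and bottom exchanged, gives at least $N-18k^3$ regular views whose value is one of the last two tensors in \eqref{eq:four}.

By hypothesis, each regular index belongs to at most one view with a value in \eqref{eq:four}. Hence $2(N-18k^3)\leq N$, which contradicts $N>36t^3$.
\end{proof}

\section{Examples and the main theorems}\label{sec:examples}

Let $H\subset S^2\setminus\{*\}$ be a Hopf link diagram consisting of two circles $x$ and $y$ with two crossings. Let $y$ be the upper strand at the crossing $c_+$, and $x$ the upper strand at the crossing $c_-$. We describe some diagrams in $S^2\times[0,1]$ which begin and end with $H$. The annuli traced by the two circles are also denoted by $x$ and $y$.

\medskip\noindent
\emph{Sphere blocks.}
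To $H\times[0,1]$ add $2m$ disjoint level spheres $a_1,\dots,a_m$, $b_1,\dots,b_m$. Each $a_i$ is the lower sheet along its double curves, and each $b_i$ is the upper sheet. There are $4m$ triple points, of types
\[
(a_i,x,y),\quad(a_i,y,x),\quad(x,y,b_i),\quad(y,x,b_i).
\]

\medskip\noindent
\emph{The torus block.}
In $H\times[0,1]$, choose points $v_1,v_2,v_3$ in this order on $\{c_+\}\times(0,1)$, and a point $v_4$ on $\{c_-\}\times(0,1)$. The two double lines cut each annulus into two rectangles. In both rectangles of $x$ draw disjoint arcs $v_1v_2$ and $v_3v_4$. In both rectangles of $y$ draw disjoint arcs $v_2v_3$ and $v_4v_1$.

The annuli cut $S^2\times[0,1]$ into four chambers of the form $(\text{disk})\times[0,1]$. On the side of each chamber the arcs form a simple closed curve $v_1v_2v_3v_4$. This curve is essential in the side, since it crosses $\{c_-\}\times[0,1]$ once. Span it by a disk in the chamber, isotopic to a level disk. The four disks form a connected, embedded, separating surface $w$ with Euler characteristic $4-8+4=0$. Thus $w$ is a torus, and we can take it to meet $\{*\}\times[0,1]$ once.

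The eight arcs form four new double circles. Let $w$ be the upper sheet along the circles $v_1v_2$ and $v_4v_1$, and the lower sheet along the other two. The three sheets at each $v_i$ are then linearly ordered, and the types of $v_1,\dots,v_4$ are
\[
(x,y,w),\quad(x,w,y),\quad(w,x,y),\quad(y,w,x).
\]

\medskip\noindent
\emph{Reversing blocks.}
Orient $x$ and $y$ counterclockwise in the plane $S^2\setminus\{*\}$. There are two motions which make one of the circles clockwise. We describe them for $y$.
\begin{itemize}
\item To \emph{sweep} $y$, push it across $*$, using the edge of $y$ which borders the region containing $*$. The trace has no triple point, and $y$ meets $\{*\}\times[0,1]$ once.
\item To \emph{curl} $y$, consider the disk bounded by $y$ in the plane, which $x$ divides into two bigons. Add an outward kink to the $y$-edge of one bigon, turning that bigon into a triangle. At the new crossing, let the upper branch be the side of the triangle which passes over $x$. Move $x$ across this crossing by a Reidemeister move of type III. The other bigon has become a monogon, which we remove by a move of type I. What remains of $y$ is the loop of the kink, which is clockwise. The trace has one triple point, of type $(y,x,y)$, and misses $\{*\}\times[0,1]$.
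\end{itemize}
Apply one of these motions to $x$ and one to $y$. The linking number is unchanged by the motions, and also by reversing both orientations. A planar two-crossing Hopf diagram with counterclockwise circles $x$ and $y$ is determined up to isotopy by its linking number. So a planar isotopy brings us back to $H$, with both orientations reversed. We call the whole trace a reversing block.

\medskip
We also use the surface-link $F^{(1)}$ of \cite[\S9]{KO}, which was studied by Satoh \cite{Satoh01}. It consists of two projective planes $u$ and $v$, and it has a diagram $E$ with exactly two triple points, of types $(u,v,u)$ and $(v,u,v)$.

\begin{example}\label{ex:models}
Stack a sphere block with $2m$ spheres, a reversing block, and possibly the torus block, as in the first three rows of the table. Identify the two ends to obtain a diagram in $S^2\times S^1$, and put $I=\{a_1,\dots,a_m,b_1,\dots,b_m\}$. To obtain $D_{4m+7}$, add to $D_{4m+5}$ a copy of $E$ in a ball disjoint from the diagram and from $L$.
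\begin{center}
\begin{tabular}{llcccl}
\hline
model & range & $x$ & $y$ & torus block & $R$\\
\hline
$D_{4m}$ & $m\geq1$ & sweep & sweep & no & $I\cup\{x,y\}$\\
$D_{4m+2}$ & $m\geq0$ & curl & curl & no & $I$\\
$D_{4m+5}$ & $m\geq1$ & sweep & curl & yes & $I\cup\{x,w\}$\\
$D_{4m+7}$ & $m\geq1$ & sweep & curl & yes & $I\cup\{x,w\}$\\
\hline
\end{tabular}
\end{center}
This defines a model $D_t$ with $t$ triple points for every positive integer $t\neq1,3,5,7$. In each of them, $x$ and $y$ are Klein bottles.
\end{example}

\begin{proposition}\label{prop:exact}
Every surface-link $F$ obtained from $D_t$ by Proposition~{\rm\ref{prop:realize}} satisfies $t(F)=t$.
\end{proposition}

\begin{proof}
By construction $t(F)\leq t$. Put $\omega=\omega(D_t)$, $a=a_1+\dots+a_m$ and $b=b_1+\dots+b_m$.

(1) Let $t=4m$. Then $\omega_x=a\otimes y+y\otimes b$. The space $V_x$ is generated by the set $R'=I\cup\{y\}$ of $l=2m+1$ elements, with the single relation that their sum is zero. Regard an expression of $\omega_x$ as a subset of $R'\times R'$. The given expression has $2m$ elements, with at most $m$ in any row or column. Any other expression differs from it by a sum, modulo $2$, of $i$ full rows and $i'$ full columns. Such a sum has $i(l-i')+i'(l-i)$ elements, so it is empty, or a single row or column, or has at least $2l-2=4m$ elements. In none of these cases does adding it shorten the expression. Hence $\|\omega_x\|=2m$. By symmetry $\|\omega_y\|=2m$, and Proposition~\ref{prop:bound} applies.

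(2) Let $t=4m+2$. Then $\omega_x=a\otimes y+y\otimes b+y\otimes y$. Let $\varepsilon_0,\dots,\varepsilon_m$ be a basis of $\F^{m+1}$. The linear map $V_x\to\F^{m+1}$ with $y\mapsto\varepsilon_0$ and $a_i,b_i\mapsto\varepsilon_i$ takes $\omega_x$ to
\begin{equation}\label{eq:basis}
\varepsilon_0\otimes\varepsilon_0+\sum_{i=1}^m(\varepsilon_i\otimes\varepsilon_0+\varepsilon_0\otimes\varepsilon_i).
\end{equation}
It takes every elementary tensor to zero or to some $\varepsilon_i\otimes\varepsilon_{i'}$. Hence $\|\omega_x\|=2m+1$. The same holds for $\omega_y$, and Proposition~\ref{prop:bound} applies.

(3) Let $t=4m+5$ or $4m+7$. The relation of $A$ is $a+b+x+w=0$, and
\begin{align*}
\omega_w&=x\otimes y+y\otimes x,\\
\omega_x&=(a+w)\otimes y+y\otimes b+y\otimes y=b\otimes y+y\otimes b+y\otimes y,\\
\omega_y&=a\otimes x+x\otimes(b+w).
\end{align*}
For $t=4m+7$ there are also the components $\omega_u=v\otimes v$ and $\omega_v=u\otimes u$, each of length $1$. All other components vanish.

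The generator $y$ does not occur in the relation. So in any expression of $\omega_w$, the left factors of the terms $s\otimes y$ with $s\neq y$ add up to $x$, and likewise with the factors exchanged. Thus $x\otimes y+y\otimes x$ is the only shortest expression of $\omega_w$.

Similarly, any expression of $\omega_x$ contains $y\otimes y$, and the left factors of its terms $s\otimes y$ with $s\neq y$ add up to $b$, and likewise with the factors exchanged. The only subsets of $S\setminus\{x\}$ with sum $b$ in $V_x$ are $\{b_1,\dots,b_m\}$ and the larger set $\{w,a_1,\dots,a_m\}$. Thus $\|\omega_x\|=2m+1$, and a shortest expression contains neither $\langle y,x,w\rangle$ nor $\langle w,x,y\rangle$.

Finally, map $V_y$ to $\F^{m+1}$ by $x,w\mapsto\varepsilon_0$ and $a_i,b_i\mapsto\varepsilon_i$, sending any other generators to zero. The image of $\omega_y$ is \eqref{eq:basis}. Thus $\|\omega_y\|=2m+1$, and exactly one term of a shortest expression is mapped to $\varepsilon_0\otimes\varepsilon_0$. So a shortest expression cannot contain both $\langle x,y,w\rangle$ and $\langle w,y,x\rangle$.

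We have shown that $\|\omega\|=t-1$ and that the hypotheses of Proposition~\ref{prop:strict} hold. Therefore $t(F)\geq t$.
\end{proof}

\begin{theorem}\label{thm:links}
Let $n_1\geq n_2\geq1$ and $t\geq0$ be integers satisfying one of the following conditions.

{\rm (1)} $t$ is even, and $(n_1,n_2)$ is not $(1,1)$, $(2,1)$ or $(3,1)$.

{\rm (2)} $t\notin\{1,3,5,7\}$ and $n_1+n_2\geq8$.

{\rm (3)} $t=0$ or $t=2$.

\noindent
Then there is a surface-link $F_1\cup F_2$ such that $F_i$ is a connected non-orientable surface of genus $n_i$ $(i=1,2)$ and $t(F_1\cup F_2)=t$.
\end{theorem}

\begin{proof}
For $t=0$ take an unknotted surface-link. For $t=2$, the diagram $E$ in a ball disjoint from $L$ is itself a model, with $R=\emptyset$ and $\|\omega(E)\|=2$. We apply Propositions~\ref{prop:realize} and~\ref{prop:bound}, with $u$ and $v$ in different groups. This proves (3).

In the other cases we use $D_t$. By Propositions~\ref{prop:realize} and~\ref{prop:exact}, it suffices to distribute its components other than spheres, together with additional projective planes, into two groups whose connected sums are non-orientable of genera $n_1$ and $n_2$.

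For even $t$ there are two Klein bottles. If $n_2\geq2$, put one in each group. Otherwise $n_1\geq4$, and we put both in the first group. Then add projective planes as needed.

For odd $t\geq9$ there are two Klein bottles, a torus and two projective planes; when $t=4m+5$ we supply the last two as additional ones. Put $l=\min\{n_2,4\}$. From one Klein bottle and the two projective planes, select surfaces of total genus $l$ for the second group. The connected sum of the remaining surfaces is non-orientable of genus $8-l\leq n_1$. Again we add projective planes as needed.
\end{proof}

In particular, by (1) and (3), the value $2\min\{n_1,n_2\}$ of Kamada and Oshiro is realized for all positive integers $n_1$ and $n_2$.

\begin{theorem}\label{thm:knots}
Let $n$ and $t$ be non-negative integers. If $n\geq4$ and $t$ is even, or if $n\geq8$ and $t\notin\{1,3,5,7\}$, then there is a connected non-orientable surface-knot $F$ of genus $n$ with $t(F)=t$.
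\end{theorem}

\begin{proof}
For $t=0$ take an unknotted surface. Otherwise apply Propositions~\ref{prop:realize} and~\ref{prop:exact} to $D_t$ with a single group. Before projective planes are added, the genus is $4$ for even $t$, and $6$ or $8$ for odd $t$.
\end{proof}

\end{document}
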